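\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Open orbits and the analytic topology for the $B_\dR^+$-Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius and Youcis proved that the $B_\dR^+$-affine Grassmannian of a reductive group $G$ is the analytic sheafification of the presheaf quotient $LG/L^+G$. Their argument passes through a modular description, approximation results for torsors, and the Grothendieck--Serre conjecture for discrete valuation rings. We give a short proof that invokes none of these. The main point is that the residue fields of a perfectoid space carry a topology, in which the $\GL_n$-orbits on the affine variety $\GL_n/G$ are open. This lets us replace the Grothendieck--Serre input by the Smith normal form and a limit.
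\end{abstract}

\maketitle
\tableofcontents

\section{The quotient $LG/L^+G$ and its sheafifications}\label{sec:setup}

The affine Grassmannian of a reductive group $G$ is obtained by sheafifying $A\mapsto G(A(\!(t)\!))/G(A[\![t]\!])$ for the \'etale topology, and \v{C}esnavi\v{c}ius \cite{Ces} showed that Zariski covers are already enough. This note concerns the corresponding statement for the $B_\dR^+$-affine Grassmannian of \cite[Lecture 19]{SW20}.

We keep the setting of \cite[\S1]{CY}. Let $K$ be a nonarchimedean local field of any characteristic, let $\Lambda$ be $K$ or $\cO_K$, and let $G$ be a reductive $\Lambda$-group scheme. Our test objects are the affinoid perfectoid spaces $X=\Spa(A,A^+)$ over $\cO_K$ for which $A$ is a $\Lambda$-algebra. The $\Lambda$-algebra $B^+(X):=B_\dR^+(A)$ is the completion of $W_{\cO_K}(A^{\flat+})[1/[\varpi^\flat]]$ along the kernel of Fontaine's surjection onto $A$, where $\varpi^\flat$ is a pseudouniformizer of the tilt. This kernel is generated by a nonzerodivisor $\xi$, and the same $\xi$ serves for every test object over $X$. Thus $B^+(X)$ is $\xi$-adically complete and $\xi$-torsion free, and $B^+(X)/\xi=A$. We put
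\[
B(X):=B^+(X)[\tfrac1\xi],\qquad LG(X):=G(B(X)),\qquad L^+G(X):=G(B^+(X)).
\]
The \emph{$B_\dR^+$-affine Grassmannian} $\Gr_G$ is the \'etale sheafification of the presheaf $LG/L^+G$.

\v{C}esnavi\v{c}ius and Youcis \cite[Theorem 3.1]{CY} proved that $\Gr_G$ is also the analytic sheafification of this presheaf. They describe $\Gr_G$ in terms of $G$-torsors, by means of $v$-descent, the Tannakian formalism, and deformation theory. They then pass to a completed residue field $k_x$ of $X$ by the algebraization results of \cite{BC22}, and conclude by the Grothendieck--Serre conjecture for the discrete valuation ring $B_\dR^+(k_x)$. The proofs of the latter in \cite{Nis84}, \cite{Guo22}, and the more recent \cite{Zid} rely on Bruhat--Tits theory. Howe \cite[\S2.2]{How} has extended the theorem to connected linear algebraic groups over $p$-adic fields, by reducing to \cite{CY}.

We reprove the theorem of \cite{CY} in its full generality as Theorem \ref{thm:main}. We retain the plan of solving the problem over $k_x$ and then spreading out, but we use that $k_x$ is a complete valued field. The problem over $k_x$ is to show that two points of $\GL_n/G$ lie in the same $\GL_n(k_x)$-orbit. The Smith normal form produces a common limit point of their orbits, and orbits are open, so the two orbits coincide.

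Apart from the basic properties of perfectoid spaces and the implicit function theorem, we use the following two standard facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:A} On an affinoid perfectoid space $X$, the structure presheaf $\cO$ is an \'etale sheaf, $H^1_\et(X,\cO)=0$, and an $\cO$-module that is free of finite rank \'etale locally is so analytically locally. See \cite[Theorem 8.2.22]{KL15}, and also \cite[Theorem 17.1.3, Lemma 17.1.8]{SW20}.
\item\label{fact:B} There is a closed embedding $G\subset\GL_{n,\Lambda}$ \cite[Corollary 3.2]{Tho87}, and the fppf quotient $Q:=\GL_n/G$ is an affine $\Lambda$-scheme of finite type. This is Matsushima's criterion, see \cite[Theorems 9.4.1 and 9.7.5]{Alp14}.
\end{enumerate}
We fix such an embedding and write $o\in Q(\Lambda)$ for the base point, whose stabilizer is $G$. The map $\rho\colon\GL_n\to Q$, $h\mapsto ho$, is a $G$-torsor, so it is smooth and surjective.

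Let us record a formal consequence of \ref{fact:A}. Over a fixed $X$, the presheaves $B^+/\xi^j$ are successive extensions of copies of $\cO$, so they are \'etale sheaves. Hence so is their limit $B^+$ and, since every cover has a finite subcover, so is $B$. It follows that, for an \'etale cover $Y\to X$ of test objects and an affine $\Lambda$-scheme $Z$,
\begin{equation}\label{eq:intersect}
Z(B(X))\cap Z(B^+(Y))=Z(B^+(X))\quad\text{inside}\quad Z(B(Y)).
\end{equation}
For $Z=G$, this says that $LG/L^+G\to\Gr_G$ is injective.

\section{The three lemmas}\label{sec:lemmas}

The first lemma takes the place of the Grothendieck--Serre conjecture. Its closest antecedent is the proof of the Cartan decomposition by Alper, Halpern-Leistner, and Heinloth \cite{AHH} (see also \cite[\S6.2]{BCS}), from which we borrow the idea of using the affineness of $Q$ to degenerate to a $\mathbb G_m$-fixed point. They extend equivariant torsors across the origin of $\Spec R[s,t]/(st-\xi)$ and then deform and algebraize isomorphisms. The topology on the residue field makes these steps unnecessary.\footnote{For an algebraic result on the rational conjugacy of a point to its limit along a cocharacter, see \cite[Theorem 3.3]{BMRT}.}

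\begin{lemma}\label{lem:orbit}
Let $R$ be a discrete valuation ring over $\Lambda$ with fraction field $F$, whose residue field $k$ is complete for a nontrivial absolute value. If $q,q'\in Q(R)$ lie in the same $\GL_n(F)$-orbit, then their reductions $\bar q,\bar q'\in Q(k)$ lie in the same $\GL_n(k)$-orbit.
\end{lemma}

\begin{proof}
Let $\xi$ be a uniformizer. By the Smith normal form, every element of $\GL_n(F)$ lies in $\GL_n(R)\lambda(\xi)\GL_n(R)$ for some diagonal cocharacter $\lambda\colon\mathbb G_m\to\GL_n$. After translating $q$ and $q'$ by elements of $\GL_n(R)$, we may therefore assume that $q'=\lambda(\xi)q$.

The action of $\lambda$ grades the coordinate ring of $Q$. Homogeneous generators give a closed embedding $Q\subset\mathbb A^N_\Lambda$ in which $\lambda(t)$ multiplies the $j$-th coordinate by $t^{d_j}$, for some $d_j\in\mathbb Z$. The coordinates $q_j$ and $q'_j=\xi^{d_j}q_j$ both lie in $R$, so
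\[
\bar q_j=0\ \text{ if } d_j<0,\qquad \bar q_j=\bar q'_j\ \text{ if } d_j=0,\qquad \bar q'_j=0\ \text{ if } d_j>0.
\]
Consequently, as $t\in k^\times$ tends to $0$, the points $\lambda(t)\bar q$ and $\lambda(t)^{-1}\bar q'$ converge to the same $z\in k^N$, which lies in the closed subset $Q(k)$.

The orbit map $\GL_{n,k}\to Q_k$, $h\mapsto hz$, is smooth, because over an algebraic closure it differs from $\rho$ by a right translation. By the implicit function theorem \cite[Part II, Chapter III, \S10]{Ser92}, a smooth map of smooth $k$-schemes is open on $k$-points. So $\GL_n(k)z$ is open in $Q(k)$, and for small $t$ it contains both $\lambda(t)\bar q$ and $\lambda(t)^{-1}\bar q'$.
\end{proof}

The remaining two lemmas are well known, and we include their short proofs. The next one is a form of Hensel's lemma (compare \cite[Theorem 2.2.2]{BC22} for a far more general statement). Let $\varpi\in A^+$ be a pseudouniformizer. Recall that the completed residue field $k_x=k_x^+[\frac1\varpi]$ at a point $x\in X$ is perfectoid, and that its valuation ring $k_x^+$ is the $\varpi$-adic completion of $\varinjlim\cO^+(U)$, where $U$ runs over the rational neighborhoods of $x$.

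\begin{lemma}\label{lem:hensel}
Let $x\in X=\Spa(A,A^+)$, and let $\cE$ be a smooth affine $B^+(X)$-scheme. If $\cE(k_x)\neq\emptyset$, then $\cE(B^+(U))\neq\emptyset$ for some rational neighborhood $U$ of $x$.
\end{lemma}

\begin{proof}
By smoothness and $\xi$-adic completeness, it is enough to find an $\cO(U)$-point. A given $e\in\cE(k_x)$ lies in an open subscheme of $\cE_A$ of the form $\Spec A[y_1,\dots,y_m]/(f_1,\dots,f_r)$ on which $J:=(\partial f_i/\partial y_j)_{i,j\le r}$ is invertible. After rescaling the $y_j$ and then the $f_i$ by powers of $\varpi$, we may assume that $e\in(k_x^+)^m$ and that the $f_i$ have coefficients in $A^+$.

Choose $c\ge0$ with $|\varpi^c|\le|\det J(e)|$, and then choose $U$ and $b\in\cO^+(U)^m$ whose image in $(k_x^+)^m$ is congruent to $e$ modulo $\varpi^{2c+1}$. The inequalities
\[
|f_i(b)|\le|\varpi^{2c+1}|\quad\text{and}\quad|\varpi^c|\le|\det J(b)|
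\]
hold at $x$ and define a rational subset, so we may assume that they hold on $U$. Then the vector $v:=\varpi^{-2c-1}f(b)$ and the matrix $M:=\varpi^cJ(b)^{-1}$ have entries in $\cO^+(U)$. For $w=(w_1,\dots,w_r)$, Taylor expansion gives
\[
f\bigl(b+\varpi^{c+1}(Mw,0)\bigr)=\varpi^{2c+1}\bigl(v+w+\varpi P(w)\bigr),
\]
where $P$ is an $r$-tuple of polynomials over $\cO^+(U)$. As $\cO^+(U)$ is $\varpi$-adically complete, the contraction $w\mapsto-v-\varpi P(w)$ of $\cO^+(U)^r$ has a fixed point, which gives a zero of $f$.
\end{proof}

The last lemma is the case $G=\GL_n$ of the theorem (compare \cite[Proposition 19.1.2]{SW20}).

\begin{lemma}\label{lem:GLn}
Every $s\in\Gr_{\GL_n}(X)$ lifts to $L\GL_n$ analytically locally on $X$.
\end{lemma}

\begin{proof}
\'Etale locally, $s$ is represented by matrices $g\in\GL_n(B)$, and the lattices $g\cdot(B^+)^n$ glue to a $B^+$-submodule $\cM\subset B^n$ on $X_\et$. The map $\cM\to\varprojlim\cM/\xi^j\cM$ is an isomorphism, since it is so locally. By \ref{fact:A}, after passing to a rational cover of $X$ we may assume that $\cM/\xi\cM\simeq\cO^n$. Then the sheaves $\xi^j\cM/\xi^{j+1}\cM\simeq\cO^n$ have vanishing $H^1$, so a basis of $\cM/\xi\cM$ lifts step by step to $n$ elements of $\cM(X)\subset B(X)^n$. Let $a$ be the matrix with these columns. For every local representative $g$, the matrix $g^{-1}a$ has entries in $B^+$ and is invertible modulo $\xi$, so it lies in $\GL_n(B^+)$. Hence $a$ lies in $\GL_n(B(X))$ and represents $s$.
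\end{proof}

\section{Analytic covers are enough}\label{sec:main}

It remains to assemble the lemmas. We lift a point of $\Gr_G$ to a loop in $\GL_n$, and then move this loop into $G$ by multiplying it by a positive loop.

\begin{thm}\label{thm:main}
Let $K$ be a nonarchimedean local field and let $G$ be a reductive group scheme over $\Lambda\in\{K,\cO_K\}$. On perfectoid $\cO_K$-algebra pairs $(A,A^+)$ with $A$ a $\Lambda$-algebra, the sheafification of $LG/L^+G$ for the analytic topology is the $B_\dR^+$-affine Grassmannian $\Gr_G$.
\end{thm}

\begin{proof}
The \'etale sheaf $\Gr_G$ is an analytic sheaf, and it contains $LG/L^+G$ by \eqref{eq:intersect}. So we must lift a given $s\in\Gr_G(X)$ to $LG$ on a rational neighborhood of a given $x\in X$.

Choose an affinoid \'etale cover $Y\to X$ and a $g\in G(B(Y))$ that represents $s|_Y$. By Lemma \ref{lem:GLn}, after shrinking $X$ around $x$, the image of $s$ in $\Gr_{\GL_n}(X)$ is represented by some $a\in\GL_n(B(X))$, so that $a^{-1}g\in\GL_n(B^+(Y))$. Consider the point
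\[
q:=a^{-1}o\in Q(B(X)).
\]
Over $Y$ it equals $(a^{-1}g)o\in Q(B^+(Y))$. Since $Q$ is affine, \eqref{eq:intersect} gives $q\in Q(B^+(X))$. Thus $\cE:=\rho^{-1}(q)$ is a smooth affine $B^+(X)$-scheme.

The ring $R:=B_\dR^+(k_x)$ is $\xi$-adically complete and $\xi$-torsion free with $R/\xi=k_x$, so it is a discrete valuation ring. The images of $o$ and $q$ in $Q(R)$ lie in the same $\GL_n(R[\frac1\xi])$-orbit, so Lemma \ref{lem:orbit} shows that $\cE(k_x)\ne\emptyset$. By Lemma \ref{lem:hensel}, after shrinking $X$ around $x$ once more, there is an $h\in\GL_n(B^+(X))$ with $ho=q$.

Now $ah$ fixes $o$, so $ah\in G(B(X))$. The element $g^{-1}ah\in\GL_n(B^+(Y))$ also fixes $o$, so it lies in $G(B^+(Y))$. Therefore $ah$ represents $s$.
\end{proof}

\begin{rem}
Reductivity entered only through \ref{fact:B}. The proof thus applies to every smooth closed subgroup $G\subset\GL_{n,\Lambda}$ for which $\GL_n/G$ is affine, for instance, to disconnected reductive $K$-groups. It does not address the question about parahoric groups raised in \cite[Remark 3.2]{CY}.
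\end{rem}

\end{document}
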